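\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.5in]{geometry}

\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Ar}{\mathbf{Ar}}
\newcommand{\Sq}{\mathbb{S}\mathbf{q}}
\newcommand{\DE}{\mathbb{E}}
\newcommand{\DL}{\mathbb{L}}
\newcommand{\DR}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\Path}{\mathrm{Path}}
\newcommand{\cosk}{\operatorname{cosk}}
\newcommand{\step}[1]{\langle #1\rangle}
\newcommand{\awfs}{\textsc{awfs}}
\newcommand{\sfpo}{\textsc{sfpo}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Effective Kan fibrations as a model of type theory]{The Frobenius structure and identity types for effective Kan fibrations}
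\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove constructively that the effective Kan fibrations of Van den Berg and Faber form an algebraic weak factorisation system with a Frobenius structure, the Beck--Chevalley condition and a stable functorial choice of path objects. Simplicial sets therefore carry a constructive model of Martin-L\"of type theory with strictly stable $\Sigma$-, $\Pi$- and $\mathrm{Id}$-types, whose types are classically the Kan fibrations. The proofs rest on a description of effective Kan fibrations by two axioms on paths over subintervals of $\Delta^1$. We also show that the natural simplifications of this model are not constructive. Closure of effective Kan fibrations under retracts is equivalent to excluded middle, and so is closure of ordinary Kan fibrations with chosen fillers under pushforward. Closure of degenerate-preferring Kan fibrations under pushforward implies weak excluded middle.
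\end{abstract}

\maketitle

\section{Introduction}

Voevodsky's model of type theory interprets dependent types as Kan fibrations of simplicial sets \cite{KL}. Its dependent function types come from the fact that Kan fibrations are closed under pushforward along Kan fibrations. Bezem, Coquand and Parmann showed that this fact has no constructive proof \cite{BCP}, and Parmann showed that the problem remains when horn fillers are given by functions \cite{Parmann}.

Van den Berg and Faber responded by asking that the fillers satisfy certain equations \cite{BF}. Their \emph{effective Kan fibrations} are constructively closed under pushforward, are determined by their fibres over simplices, and classically coincide with the Kan fibrations. They are also the right maps of an \emph{algebraic weak factorisation system} (\awfs) \cite{BG,BBS}.

These facts do not yet give a model of type theory. One also needs identity types, and every construction has to be stable under substitution. Gambino and Larrea gave sufficient conditions when the types are the algebras for the pointed endofunctor of an \awfs\ \cite{GL}. Effective Kan fibrations are instead the algebras for its monad. Van Woerkom and Van den Berg found conditions for that case: a Frobenius structure, a Beck--Chevalley condition and a stable functorial choice of path objects, all phrased in terms of double categories \cite{WB}. They verified them for split fibrations of groupoids and left the case of effective Kan fibrations open.

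In this paper we settle that case, and we show that the monad algebras cannot be traded for the more familiar alternatives. Working constructively throughout, we prove the following.
\begin{enumerate}
\item An effective Kan fibration is the same as a map equipped with classes of \emph{horizontal paths}, defined on subintervals of $\Delta^1$, which are closed under restriction and solve each lifting problem uniquely (Theorem~\ref{thm:transport}).
\item Effective Kan fibrations satisfy all the conditions of \cite{WB}. They therefore model $\Sigma$-, $\Pi$- and $\mathrm{Id}$-types, with strict substitution (Theorem~\ref{thm:model}).
\item Effective Kan fibrations are closed under retracts if and only if excluded middle holds. That this closure is not constructive was suspected in \cite[Section~1]{BF}. Closure of Kan fibrations with arbitrary chosen fillers under pushforward is also equivalent to excluded middle, which sharpens \cite{BCP,Parmann} (Theorem~\ref{thm:lem}).
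\item For the degenerate-preferring Kan fibrations of \cite{BG}, closure under pushforward implies weak excluded middle (Theorem~\ref{thm:wlem}).
\end{enumerate}
We do not construct universes, so this is not a constructive version of the whole of Voevodsky's model.

The first result drives the second. It replaces the Moore paths and mould squares of \cite{BF} by the linear order on $\Delta^1$. The pushforward theorem then has a proof of a few lines, from which its compatibility with composition and base change can be read off. Identity types need a further idea, because the reflexivity map has to be a coalgebra for the comonad and not merely a retract of one. We achieve this by recording, along with a path, the times at which it has already stopped.

Section~\ref{sec:eff} recalls effective Kan fibrations and the conditions to be verified, and Section~\ref{sec:transport} describes them by horizontal paths. Sections~\ref{sec:frob} and~\ref{sec:path} construct the Frobenius structure and the path objects, and Section~\ref{sec:model} assembles the model. Section~\ref{sec:lem} contains the results on excluded middle.

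\section{Effective Kan fibrations}\label{sec:eff}

We work in the constructive set theory $\mathbf{CZF}$, without choice, adding a set-theoretic universe where a small ambient category is called for. By a proposition we mean a bounded formula. We write $g.f$ for composition and $\sigma_j\colon[n+1]\to[n]$ for the degeneracy operators, and we identify simplices of $X$ with maps $\Delta^n\to X$. One cannot in general decide whether a simplex is degenerate, so we make that case distinction only in explicit complexes where it is decidable.

\subsection{Horn fillers}

\begin{Defn}\label{def:eff}
A \emph{forward filling operation} on $p\colon E\to B$ selects, for all $0\le m\le n$, a solution to each lifting problem of $\Lambda^{n+1}_m\to\Delta^{n+1}$ against $p$. A simplex $z\in E_{n+1}$ is \emph{$m$-chosen} if it is the selected solution to the problem formed by $z|\Lambda^{n+1}_m$ and $p.z$. The operation is \emph{effective} if it satisfies:
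\begin{itemize}
\item[(E)] if $z$ is $m$-chosen and $\tau\colon[n'+1]\to[n+1]$ is a surjection with $\tau(m')=m$ and $\tau(m'+1)=m+1$, then $z.\tau$ is $m'$-chosen.
\end{itemize}
Effective \emph{backward} filling operations are defined in the same way, with $\Lambda^{n+1}_{m+1}$ in place of $\Lambda^{n+1}_m$. An \emph{effective Kan fibration} is a map equipped with one of each.
\end{Defn}

\begin{Rk}
It suffices to require (E) for $\tau=\sigma_j$. It then says that lifts against horn squares are stable under pullback along degeneracies, which is the description of effective Kan fibrations in \cite[Theorem~12.1]{BF}. In the presentation by signed horns in \cite{BG}, two equations are listed for each sign when $j$ is the apex of the horn. We impose the one that comes from pulling back the horn square. Our proofs use only Definition~\ref{def:eff}.
\end{Rk}

We will compare this with two other notions from \cite{BG}. A \emph{functional Kan fibration} is a map with a selected solution to every horn lifting problem. It is \emph{degenerate-preferring} if every degenerate simplex is the selected solution for each of its horns. A degenerate-preferring Kan fibration is effective, and an effective one is functional.

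\subsection{The algebraic weak factorisation system}

A \emph{morphism} of effective Kan fibrations is a commutative square that preserves chosen simplices in both directions. For composable effective Kan fibrations $p$ and $q$, call $z$ chosen for $q.p$ if $z$ is chosen for $p$ and $p.z$ is chosen for $q$. This describes the operation that fills first along $q$ and then along $p$, and it inherits (E). We obtain a concrete double category $\DE\to\Sq(\sSet)$. A pullback of an effective Kan fibration has a unique structure for which the pullback square is a morphism.

The following is known \cite{BG,BBS}. We include an argument for the present definition.

\begin{Prop}
$\DE$ is the double category of right maps of an \awfs\ $(\DL,\DE)$ on $\sSet$.
\end{Prop}
\begin{proof}
By \cite[Theorem~6]{BoG}, a concrete double category is of this form if its category of vertical arrows is strictly monadic over the arrow category and each square $(p,1)\colon p\to 1$ is a morphism. The second condition holds because every simplex is chosen for an identity map.

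For the first, effective Kan fibrations are the models of a finitary essentially algebraic theory extending that of simplicial maps. So $\DE_1\to\Ar(\sSet)$ has a left adjoint, by the constructive free model theorem of \cite{PV}. The new operations are natural transformations between set-valued functors on $\Ar(\sSet)$, subject to equations. They therefore descend uniquely along split coequalisers, and Beck's theorem applies.
\end{proof}

\subsection{The conditions for a model}

Let $(\DL,\DR)$ be an \awfs\ on a locally cartesian closed category $\mathcal C$. A left map is the same as a map with a lifting operation against right maps that respects their morphisms and their composition \cite{Bourke}. Respecting composition means that the lift against $q.p$ is obtained by lifting first against $q$ and then against $p$. We recall the following from \cite[Sections~5, 6 and~8]{WB}.

A \emph{pushforward structure} on $f\colon A\to B$ is a lift of $f_*$ to a double functor $\DR/A\to\DR/B$. By the \emph{Frobenius equivalence}, these correspond bijectively to \emph{Frobenius structures} on $f$, which are lifts of $f^*$ to a double functor $\DL/B\to\DL/A$.

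Suppose that every right map is given such a structure. The \emph{Beck--Chevalley condition} concerns each morphism of right maps $(u,v)\colon f\to f'$ that is a pullback square. It asks that the canonical isomorphism $v^*f'_*g\to f_*u^*g$ be a morphism of right maps, for every right map $g$ in the slice over the domain of $f'$. An \awfs\ with a Frobenius structure satisfying this condition is a \emph{$\pi$-\awfs}.

A \emph{stable functorial choice of path objects} (\sfpo) is a functorial factorisation of the diagonal of each $f\colon A\to B$ as
\[A\xrightarrow{\ r_f\ }P(f)\xrightarrow{\ \rho_f\ }A\times_BA,\]
such that $\rho$ preserves pullback squares, together with a lift of $(r,\rho)$ to a functor $\DR_1\to\DL_1\times_{\mathcal C}\DR_1$.

\begin{Thm}[{\cite[Section~8]{WB}, using \cite[Theorem~2.6]{GL}}]\label{thm:WB}
For a $\pi$-\awfs\ with an \sfpo, the right adjoint splitting of the comprehension category $\DR_1\to\Ar(\mathcal C)$ has strictly stable $\Sigma$-, $\Pi$- and $\mathrm{Id}$-types.
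\end{Thm}

\section{Transport structures}\label{sec:transport}

In this section we translate Definition~\ref{def:eff} into the internal language of $\sSet$, which we use in the manner of Orton and Pitts \cite{OP}.

\subsection{Horizontal paths}

Internally, $\I=\Delta^1$ is a linear order with distinct endpoints $0$ and $1$. For $s\le t$ we write $[s,t]=\{r\in\I\mid s\le r\le t\}$. A \emph{cofibration} is a levelwise complemented monomorphism. Cofibrations are classified by a simplicial set $\Cof$, which internally is a set of propositions. It contains $\bot$, $\top$, $s\le t$ and $s=t$, and is closed under disjunction and dependent conjunction.

Externally, at a stage $K$, the points $s\le t$ are maps $K\to\I$ and an element of $\Cof$ is a cofibration $C\subseteq K$. A path $[s,t]\to E$ is then a map $K[s,t]\to E$, where
\[K[s,t]=\{(k,r)\in K\times\I\mid s(k)\le r\le t(k)\}.\]

\begin{Defn}
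A \emph{forward transport structure} on $p\colon E\to B$ is an internal predicate ``$\lambda$ is $\varphi$-horizontal'', for $s\le t$ in $\I$, $\varphi\in\Cof$ and $\lambda\colon[s,t]\to E$, that satisfies two axioms.
\begin{itemize}
\item[(H1)] If $\lambda$ is $\varphi$-horizontal, $[s',t']\subseteq[s,t]$ and $\varphi$ implies $\varphi'$, then $\lambda|[s',t']$ is $\varphi'$-horizontal.
\item[(H2)] Let $\beta\colon[s,t]\to B$, let $e\in E$ lie over $\beta(s)$ and, under the assumption $\varphi$, let $u$ be a lift of $\beta$ with $u(s)=e$. Then $\beta$ has a unique $\varphi$-horizontal lift $\lambda$ such that $\lambda(s)=e$ and such that $\lambda=u$ if $\varphi$ holds.
\end{itemize}
A \emph{backward} transport structure is defined likewise, with the value prescribed at $t$.
\end{Defn}

Reversing the order of every $[n]$ exchanges the forward and backward notions, so we need only discuss one of them.

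\subsection{Steps}

For $0\le i\le n+1$ let $c_i\colon\Delta^n\to\I$ take the value $1$ exactly on the vertices $k\ge i$. Thus $0=c_{n+1}\le\dots\le c_0=1$. For $\kappa\in K_n$ and $0\le m\le n$ we define the \emph{step}
\[\step{\kappa,m}=(\kappa.\sigma_m,\,c_{m+1})\in(K\times\I)_{n+1}.\]
Its $(m+1)$st face is $(\kappa,c_{m+1})$, which we call its \emph{source}. Its $m$th face is $(\kappa,c_m)$, its \emph{target}. The other faces lie over proper faces of $\kappa$.

\begin{Lemma}\label{lem:degen}
If $\theta\colon[n']\to[n]$ is surjective and $\theta(m')=m$, then $\step{\kappa.\theta,m'}=\step{\kappa,m}.\tau$ for a map $\tau$ as in \textup{(E)}. Every such $\tau$ arises from some $\theta$.
\end{Lemma}
\begin{proof}
Put $\tau(k)=\theta(k)$ for $k\le m'$ and $\tau(k+1)=\theta(k)+1$ for $k\ge m'$. These formulas define a bijection between the two kinds of surjection, and they give $\sigma_m.\tau=\theta.\sigma_{m'}$ and $c_{m+1}.\tau=c_{m'+1}$.
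\end{proof}

\begin{Lemma}\label{lem:cells}
Let $K=\Delta^N$, let $C\subseteq K$ be a cofibration and let $s\le t$. Then $K[s,t]$ is obtained from $K[s,s]\cup C[s,t]$ by successively attaching, along the horn $\Lambda^{n+1}_m$, each step $\step{\kappa,m}$ of $K[s,t]$ for which $\kappa$ is non-degenerate and not in $C$.
\end{Lemma}
\begin{proof}
Treat these $\kappa$ in order of increasing dimension. Write $s.\kappa=c_i$ and $t.\kappa=c_j$, so that $j\le i$. The non-degenerate simplices of $K[s,t]$ that project onto $\kappa$ are the $(\kappa,c_l)$ with $j\le l\le i$ and the steps $\step{\kappa,m}$ with $j\le m<i$. Of these, only $(\kappa,c_i)$ is already present. Attach the steps in order of decreasing $m$. Each time, the source and the faces over proper faces of $\kappa$ are present, and we add exactly the step and its target.
\end{proof}

\subsection{The equivalence}

\begin{Thm}\label{thm:transport}
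Effective forward filling operations on $p\colon E\to B$ correspond bijectively to forward transport structures on $p$. A square is a morphism if and only if it preserves forward and backward horizontal paths. A path $\lambda$ is $\varphi$-horizontal for $q.p$ if and only if $\lambda$ is $\varphi$-horizontal for $p$ and $p.\lambda$ is $\varphi$-horizontal for $q$.
\end{Thm}
\begin{proof}
Given an effective operation, call $\lambda\colon K[s,t]\to E$ \emph{$C$-horizontal} if
\begin{equation}\label{eq:hor}
\lambda.\step{\kappa,m}\text{ is $m$-chosen for every step $\step{\kappa,m}$ of $K[s,t]$ with }\kappa\notin C.
\end{equation}
This condition is stable under change of $K$ and can be checked on the simplices of $K$, so it is an internal predicate. Axiom (H1) is immediate. It suffices to verify (H2) at the stages $K=\Delta^N$. There, Lemma~\ref{lem:cells} gives a unique lift satisfying \eqref{eq:hor} for non-degenerate $\kappa$. Any other simplex outside $C$ has the form $\kappa.\theta$ with $\theta$ surjective and $\kappa$ non-degenerate and outside $C$. The condition for $\kappa.\theta$ then follows from Lemma~\ref{lem:degen} and (E).

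Conversely, suppose we have a transport structure. The step $\step{1,m}$ identifies $\Delta^{n+1}$ with $\Delta^n[c_{m+1},c_m]$, and identifies $\Lambda^{n+1}_m$ with the union of the source and the part over $\partial\Delta^n$. So (H2) gives a filling operation, whose $m$-chosen simplices are the $\partial\Delta^n$-horizontal paths on $[c_{m+1},c_m]$.

Every $C$-horizontal path satisfies \eqref{eq:hor} for this operation. Indeed, if $\kappa\notin C$ then $\kappa^*C\subseteq\partial\Delta^n$, so we may restrict along $\kappa$ and apply (H1). Taking $K=\Delta^n$, $C=\partial\Delta^n$ and $\kappa=\theta$ surjective, we obtain (E) from Lemma~\ref{lem:degen}. The given predicate is now contained in the one defined by \eqref{eq:hor}. Both satisfy (H2), so they are equal.

Starting instead from a filling operation, condition \eqref{eq:hor} for $\Delta^n[c_{m+1},c_m]$ and $C=\partial\Delta^n$ says, by (E), just that the simplex is $m$-chosen. So the two constructions are inverse. The claims about squares and composites follow from their descriptions.
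\end{proof}

\section{The Frobenius structure and the Beck--Chevalley condition}\label{sec:frob}

Let $f\colon A\to B$ be an effective Kan fibration, and let $g\colon Y\to X$ be an effective Kan fibration between arbitrary objects over $A$. Internally, an element of $f_*Y$ over $b\in B$ is a section of $Y$ over the fibre $A_b$. Consider a path $\eta\colon[s,t]\to f_*Y$ over $\beta\colon[s,t]\to B$. If $\alpha\colon[s',t']\to A$ lifts the restriction of $\beta$ to a subinterval, we obtain a path in $Y$:
\[\eta\{\alpha\}\colon r\mapsto\eta(r)(\alpha(r)).\]
We call $\eta$ \emph{forward $\varphi$-horizontal} if $\eta\{\alpha\}$ is forward $\varphi$-horizontal for $g$ whenever such an $\alpha$ is backward $\bot$-horizontal for $f$. Backward horizontal paths are defined by exchanging the two directions.

\begin{Prop}\label{prop:push}
These predicates make $f_*g$ an effective Kan fibration.
\end{Prop}
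\begin{proof}
Axiom (H1) follows from the definition and (H1) for $g$. For (H2), take a path $\xi\colon[s,t]\to f_*X$ over $\beta$, a point $e$ over $\xi(s)$ and a partial lift $u$ defined under $\varphi$.

For $r\in[s,t]$ and $a\in A_{\beta(r)}$, let $\alpha_{r,a}$ be the backward $\bot$-horizontal lift of $\beta|[s,r]$ that ends at $a$. Let $\lambda_{r,a}$ be the forward $\varphi$-horizontal lift of $\xi\{\alpha_{r,a}\}$ that starts at $e(\alpha_{r,a}(s))$ and equals $u\{\alpha_{r,a}\}$ under $\varphi$. Any horizontal solution $\eta$ satisfies $\eta\{\alpha_{r,a}\}=\lambda_{r,a}$, and hence
\[\eta(r)(a)=\lambda_{r,a}(r).\]
This proves uniqueness. Taken as a definition, the formula gives a lift of $\xi$ that starts at $e$ and equals $u$ under $\varphi$.

It remains to see that this lift is horizontal. Let $\alpha$ be a backward $\bot$-horizontal lift of $\beta|[s',t']$, and put $a=\alpha(t')$. By (H1) and uniqueness, $\alpha$ is a restriction of $\alpha_{t',a}$. For the same reason, if $r\in[s',t']$ then $\alpha_{r,\alpha(r)}$ and $\lambda_{r,\alpha(r)}$ are the restrictions of $\alpha_{t',a}$ and $\lambda_{t',a}$ to $[s,r]$. Therefore $\eta\{\alpha\}=\lambda_{t',a}|[s',t']$, which is $\varphi$-horizontal.
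\end{proof}

\begin{Thm}\label{thm:pi}
$(\DL,\DE)$ is a $\pi$-\awfs.
\end{Thm}
\begin{proof}
Let $(y,x)\colon g\to g'$ be a morphism over $A$. Since $(f_*y.\eta)\{\alpha\}=y.(\eta\{\alpha\})$, the square $f_*(y,x)$ preserves horizontal paths.

For composable $g$ and $h$, the path $\eta$ is $\varphi$-horizontal for $f_*(h.g)$ exactly when, for all relevant $\alpha$, the path $\eta\{\alpha\}$ is $\varphi$-horizontal for $g$ and $g.(\eta\{\alpha\})$ is so for $h$. This says that $\eta$ is $\varphi$-horizontal for the composite of $f_*g$ and $f_*h$. For identity maps every path is horizontal. So $f_*$ lifts to a double functor $\DE/A\to\DE/B$, and the Frobenius equivalence gives a Frobenius structure.

Now let $(u,v)\colon f\to f'$ be a morphism that is a pullback square. The lifts of $u^*$ and $v^*$ to right maps solve a lifting problem against a pullback by passing to the original map. So a path in a pullback is horizontal exactly when its image is.

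For a path $\beta$ in the codomain of $f$, composition with $u$ is a bijection from lifts of $\beta$ along $f$ to lifts of $v.\beta$ along $f'$. It preserves horizontal paths, and by uniqueness in (H2) it also reflects them. The isomorphism $v^*f'_*g\to f_*u^*g$ is given by precomposing sections with $u$. The conditions defining horizontal paths on its two sides therefore correspond, so it is a morphism.
\end{proof}

\section{Path objects}\label{sec:path}

\subsection{The factorisation}

For any map $f\colon A\to B$, let $\Path(f)$ be the object of paths $\gamma\colon\I\to A$ for which $f.\gamma$ is constant. Let $P(f)$ be the object of pairs $(\gamma,F)$, where $\gamma\in\Path(f)$ and $F\colon\I\to\Cof$ satisfy
\[F(1),\qquad F(i)\wedge i\le i'\Rightarrow F(i'),\qquad F(i)\Rightarrow\gamma(i)=\gamma(1).\]
We read $F(i)$ as saying that the path has been declared to stop by time $i$. Define
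\[r_f(a)=(i\mapsto a,\ i\mapsto\top),\qquad\rho_f(\gamma,F)=(\gamma(0),\gamma(1)).\]
This factorisation of the diagonal is functorial in $f$. It is defined fibrewise over $B$, so $\rho$ preserves pullback squares.

\subsection{The right map}

\begin{Prop}\label{prop:right}
The functor $\rho$ lifts to a functor $\DE_1\to\DE_1$.
\end{Prop}
\begin{proof}
We factor $\rho_f$ through $\Path(f)$ and give each factor a forward transport structure. The backward ones are obtained by reversing the roles of $s$ and $t$.

For $\Path(f)\to A\times_BA$, call a path $r\mapsto\gamma_r$ $\varphi$-horizontal if, for each $i\in\I$, the path $r\mapsto\gamma_r(i)$ is $(\varphi\vee i=0\vee i=1)$-horizontal for $f$. Axiom (H1) is clear. For (H2), apply (H2) for $f$ separately for each $i$. The partial lift is supplied by $u$ when $\varphi$ holds, and by the given path in $A\times_BA$ when $i=0$ or $i=1$. These agree where they overlap.

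For $P(f)\to\Path(f)$, call $r\mapsto(\gamma_r,F_r)$ $\varphi$-horizontal if, for all $r\le r'$ in $[s,t]$ and all $i$,
\[F_{r'}(i)\Rightarrow(\varphi\vee r=r'\vee i=1).\]
Again (H1) is clear. Let $F^0$ be the second component of the starting point, and $U_r$ that of the partial lift. Taking $r=s$ in the condition shows that a horizontal solution must be
\[F_r(i)=(\varphi\wedge U_r(i))\vee(r=s\wedge F^0(i))\vee(i=1).\]
This is a cofibration, it is monotone in $i$, and each disjunct implies $\gamma_r(i)=\gamma_r(1)$. It equals $F^0$ at $r=s$, it equals $U_r$ under $\varphi$, and it satisfies the condition. This proves (H2).

Both predicates are preserved by the squares induced by a morphism $f\to f'$.
\end{proof}

\subsection{The left map}

Let $G\subseteq K\times\I$ be a cofibration that contains $K\times\{1\}$ and is upward closed in the second variable. Say that a map on $K\times\I$ is \emph{stopped on $G$} if its restriction to $G$ factors through the projection to $K$.

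\begin{Lemma}\label{lem:stopped}
Let $p\colon E\to B$ be an effective Kan fibration, let $\beta\colon K\times\I\to B$ be stopped on $G$, and let $e\colon K\to E$ lie over $\beta(-,0)$. Then $\beta$ has a unique lift $\lambda$ such that $\lambda(-,0)=e$, $\lambda$ is stopped on $G$, and $\lambda.\step{\kappa,m}$ is forward $m$-chosen for every step outside $G$.
\end{Lemma}
\begin{proof}
The conditions are stable under change of $K$ and can be checked on its simplices. Unique solutions over the simplices therefore glue, and we may assume $K=\Delta^N$. Maps stopped on $G$ are maps out of the pushout $Q$ of $K\times\I\leftarrow G\to K$.

Fix a non-degenerate $\kappa\in K_n$, and let $j$ be the largest index with $(\kappa,c_j)\in G$. By upward closure, $(\kappa,c_l)\in G$ exactly when $l\le j$. Also, a step lies in $G$ exactly when its source does, so $\step{\kappa,m}\in G$ exactly when $m<j$. The non-degenerate simplices of $Q$ that project onto $\kappa$ are thus the images of the $(\kappa,c_l)$ with $l\ge j$ and of the $\step{\kappa,m}$ with $m\ge j$, and these images are distinct.

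As in Lemma~\ref{lem:cells}, it follows that $Q$ is obtained from $K\times\{0\}$ by attaching along its horn each step outside $G$ with $\kappa$ non-degenerate. This gives a unique lift that is chosen on these steps. It is chosen on the remaining steps outside $G$ by Lemma~\ref{lem:degen} and (E).
\end{proof}

\begin{Prop}\label{prop:left}
The functor $r$ lifts to a functor $\Ar(\sSet)\to\DL_1$.
\end{Prop}
\begin{proof}
For $z=(\gamma,F)\in P(f)$ and $t\in\I$ put
\[z_t=\bigl(i\mapsto\gamma(\min(t,i)),\ \ i\mapsto F(i)\vee t\le i\bigr).\]
Using linearity of $\I$, we find that $z_t\in P(f)$ and that
\[z_0=r_f(\gamma(0)),\qquad z_1=z,\qquad(z_t)_{t'}=z_{\min(t,t')},\qquad F(t)\Rightarrow z_t=z.\]

Let $(h,k)\colon r_f\to p$ be a lifting problem. Apply Lemma~\ref{lem:stopped} with
\[K=P(f),\qquad G=\{(z,t)\mid F(t)\},\qquad\beta(z,t)=k(z_t),\qquad e(z)=h(\gamma(0)),\]
and put $d(z)=\lambda(z,1)$. Then $p.d=k$. For $z=r_f(a)$ the path $\lambda(z,-)$ is constant, so $d.r_f=h$. By uniqueness in Lemma~\ref{lem:stopped}, the diagonal $d$ is natural in morphisms of effective Kan fibrations and in all squares $f\to f'$.

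To prove that this operation respects composition, we first show that
\begin{equation}\label{eq:coassoc}
d(z_t)=\lambda(z,t).
\end{equation}
Consider $K'=K\times\I$ and $G'=\{(z,t,t')\mid F(t')\vee t\le t'\}$. The map $(z,t,t')\mapsto\lambda(z_t,t')$ is the lift that Lemma~\ref{lem:stopped} provides for $G'$, the map $k(z_{\min(t,t')})$ and the starting point $h(\gamma(0))$. We check that $\mu(z,t,t')=\lambda(z,\min(t,t'))$ has the same defining properties.

It has the right projection and starting point. It is stopped on $G'$: if $t\le t'$ its value is $\lambda(z,t)$, while if $t'\le t$ and $F(t')$ then $\lambda(z,t')=\lambda(z,1)=\lambda(z,t)$. Finally, take a step $\step{(\kappa,c),m}$ outside $G'$, where $\kappa\in K_n$ and $c\colon\Delta^n\to\I$. If $c(m)=0$ then $t\le t'$ would hold on this step, so $c(m)=1$ and $t'\le t$ holds on it. The value of $\mu$ there is $\lambda.\step{\kappa,m}$, which is $m$-chosen because $\step{\kappa,m}\notin G$. The two maps are therefore equal, and setting $t'=1$ gives \eqref{eq:coassoc}.

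Now let $(h,k)$ be a lifting problem against a composite $q.p$, with lift $\lambda$. By uniqueness, $p.\lambda$ is the lift for the problem $(p.h,k)$ against $q$. Write $d'$ for the diagonal of that problem. By \eqref{eq:coassoc} we have $p(\lambda(z,t))=d'(z_t)$. So $\lambda$ is also the lift for the problem $(h,d')$ against $p$, as required.
\end{proof}

\begin{Rk}
Swan's identity types \cite{Swan}, in the form used in \cite{CCHM}, attach to a path a single cofibration on which it is constant. That gives a lifting operation, but not equation \eqref{eq:coassoc}. The contraction of $z_t$ is a reparametrisation of part of the contraction of $z$, and chosen lifts need not respect reparametrisation. Letting the cofibration vary in time tells the lifting operation which steps to skip.
\end{Rk}

\section{An algebraic model of type theory from simplicial sets}\label{sec:model}

\begin{Thm}\label{thm:model}
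Constructively, the effective Kan fibrations are the right maps of a $\pi$-\awfs\ with an \sfpo. The right adjoint splitting of $\DE_1\to\Ar(\sSet)$ is therefore a model of dependent type theory with strictly stable $\Sigma$-, $\Pi$- and $\mathrm{Id}$-types.
\end{Thm}
\begin{proof}
Theorem~\ref{thm:pi} gives the $\pi$-\awfs, and Propositions~\ref{prop:right} and~\ref{prop:left} give the \sfpo. Now apply Theorem~\ref{thm:WB}.
\end{proof}

\begin{Rk}
The model validates function extensionality. The projection $P(f)\to\Path(f)$ has a section, given by $F(i)=(i=1)$, and a path of dependent functions is the same as a family of paths.
\end{Rk}

\begin{Rk}\label{rk:classical}
A horn lifting problem has at most one degenerate solution \cite[Appendix~C]{BF}. With excluded middle, we can therefore make any functional Kan fibration degenerate-preferring, by selecting that solution whenever it exists. With choice as well, the maps that admit the structure of a type are exactly the Kan fibrations.
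\end{Rk}

\section{Retracts, other fillers and excluded middle}\label{sec:lem}

One might hope to simplify the model by dropping the equations (E), by strengthening them to the degenerate-preferring condition, or by showing that its types form the right class of an ordinary weak factorisation system. We show that none of these is constructively possible.

For a set $W$, let $\nabla W$ be the codiscrete simplicial set, whose $n$-simplices are the $(n+1)$-tuples in $W$. It is a degenerate-preferring Kan complex: select degenerate edges in dimension one, and note that higher horns have unique fillers. For a proposition $\varphi$, let $W_\varphi=\{a,a'\}$ be the quotient of a two-element set in which $a=a'$ holds if and only if $\varphi$ does.

\subsection{Functional Kan fibrations and retracts}

\begin{Thm}\label{thm:lem}
The following are equivalent.
\begin{enumerate}
\item Excluded middle holds.
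\item The pushforward of a functional Kan fibration along a functional Kan fibration admits the structure of a functional Kan fibration.
\item If $A$ and $X$ are functional Kan complexes, then every horn in $X^A$ has a filler.
\item Every retract of an effective Kan fibration admits the structure of an effective Kan fibration.
\end{enumerate}
\end{Thm}
\begin{proof}
Assume (1). By Remark~\ref{rk:classical}, every functional Kan fibration admits an effective structure. So (2) follows from Proposition~\ref{prop:push}, and (4) holds because horn fillers pass to retracts. Statement (3) is a special case of (2).

\emph{(3) implies (1).} Fix $\varphi$, and put $A=\nabla W_\varphi$ and $V=\{0,1,2\}\times W_\varphi$. Call a triple in $V$ \emph{mixed} if both $0$ and $2$ occur among its first coordinates. This is decidable. Let $D$ be the set of mixed triples $(v_0,v_1,v_2)$ with $v_0=v_1$ or $v_1=v_2$. Let $X$ be the $2$-coskeletal simplicial set with
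\[X_0=V,\qquad X_1=V^2,\qquad X_2=V^3+D.\]
The faces are the evident ones. A degenerate triangle is placed in $D$ if it is mixed, and in $V^3$ otherwise.

This is a functional Kan complex. In dimension one select the degenerate edge. In dimensions two and three take the missing triangle from the summand $V^3$. In higher dimensions fillers are unique.

No triangle of $\Lambda^2_1\times A$ is mixed. So there is a map $\Lambda^2_1\times A\to X$ that is the identity on vertices and sends all triangles to $V^3$. By (3) it extends to $h\colon\Delta^2\times A\to X$. Consider the triangle
\[T=\bigl((0,a),(2,a),(2,a')\bigr).\]
If $h(T)\in D$, then $(2,a)=(2,a')$, so $\varphi$ holds. If $h(T)\in V^3$, then $\neg\varphi$ holds, because $\varphi$ would make $T$ degenerate and so put $h(T)$ in $D$.

\emph{(4) implies (1).} For a set $W$, form a reflexive graph with vertex set $\{v\}+W$. Besides the degenerate edges, it has one edge $v\to w$ for each $w\in W$ and one \emph{generic} edge $w\to w'$ for each pair $(w,w')\in W^2$. Let $p_W\colon E(W)\to\Delta^1$ be the map from its $1$-coskeleton that sends $v$ to $0$ and $W$ to $1$. Horn lifting problems against $p_W$ have unique solutions in dimension at least three. In dimension two a solution is a choice of the missing edge, which is unique if it has $v$ as an endpoint.

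We claim that $p_{W+\{*\}}$ is effective. Over a degenerate edge of $\Delta^1$ select the degenerate edge. Over the non-degenerate one select $v\to *$ in the forward direction and the unique edge in the backward direction. For a $2$-horn whose missing edge does not involve $v$, select the degenerate edge if the two given edges are both degenerate or both equal to $v\to*$, and the generic edge otherwise. These conditions are decidable.

We need only check (E) for $z.\sigma_0$ and $z.\sigma_1$, with $z$ a chosen edge. This is clear if $z$ is degenerate. If $z\colon v\to w$, the missing edge involves $v$ except for the forward horn $\Lambda^2_0$ of $z.\sigma_1$. In that case $w=*$, and we select the degenerate edge, as required.

The construction is functorial in $W$. So if $W$ is inhabited, $p_W$ is a retract of $p_{W+\{*\}}$, and by (4) it has an effective structure. Let $v\to w_0$ be its forward chosen edge over the non-degenerate edge of $\Delta^1$. For $w\in W$, fill the horn $\Lambda^2_0$ formed by $v\to w_0$ and $v\to w$. If the new edge is degenerate, then $w=w_0$. If it is generic, then $w\ne w_0$, since $w=w_0$ would make it degenerate by (E). Thus equality with $w_0$ is decidable. For $W=W_\varphi$ the point $w_0$ is $a$ or $a'$, so this decides $\varphi$.
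\end{proof}

\begin{Cor}
Each of the following implies excluded middle.
\begin{enumerate}
\item The \awfs\ generated by the set of horn inclusions has a Frobenius structure.
\item The maps admitting an effective structure form the right class of a weak factorisation system.
\item The \awfs\ $(\DL,\DE)$ is cofibrantly generated by a category of maps.
\end{enumerate}
\end{Cor}
\begin{proof}
The right maps in (1) are the functional Kan fibrations, so the Frobenius equivalence gives Theorem~\ref{thm:lem}(2). In (2) and (3), the maps admitting a right structure are closed under retracts.
\end{proof}

\subsection{Degenerate-preferring Kan fibrations}

\begin{Thm}\label{thm:wlem}
Let $A=\nabla\{a,a'\}$ with $a\ne a'$. Suppose that $X^A$ admits a degenerate-preferring structure for every degenerate-preferring Kan complex $X$. Then $\neg\varphi\vee\neg\neg\varphi$ holds for every proposition $\varphi$.
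\end{Thm}
\begin{proof}
We use $1$-coskeleta of reflexive graphs, for which a degenerate-preferring structure amounts to a suitable choice of the missing edge in each $2$-horn.

For $k=0,1$ let $H_k$ be the reflexive graph on $\{0,1\}\times\{a,a'\}$ whose non-degenerate edges are one generic edge for each ordered pair of vertices, together with one \emph{special} edge
\[\varepsilon_0\colon(0,a)\to(1,a')\ \text{ in }H_0,\qquad\varepsilon_1\colon(1,a)\to(1,a')\ \text{ in }H_1.\]
Fill a $2$-horn in $H_k$ by its degenerate solution if there is one, which is decidable, and with the generic edge otherwise. Note that the new edge is special only if one given edge is special and the other is degenerate.

Let $H$ be the reflexive graph on $\{0,1,2\}\times\{a,a'\}$ defined as follows. Put $\pi_k=\sigma_k\times1$ on vertices. An edge $x\to y$ is a pair $(e_0,e_1)$ of edges $e_k\colon\pi_kx\to\pi_ky$ in $H_k$, other than the pair $(\varepsilon_0,\varepsilon_1)$. The projections $\pi_k\colon H\to H_k$ are surjective on vertices and edges.

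Filling $2$-horns coordinatewise never produces the excluded pair. If it did, then in each coordinate one given edge would be special and the other degenerate. The same given edge cannot be special in both coordinates, and this rules out the outer horns. For the inner horn, the middle vertex would project to the source of one special edge and to the target of the other. This is impossible, since its second component would be both $a$ and $a'$. So $\cosk H$ is degenerate-preferring, and both $\pi_k$ preserve the fillers.

Given $\varphi$, identify vertices or edges $x,y$ of $H$ when
\[x=y\ \vee\ (\varphi\wedge\pi_1x=\pi_1y)\ \vee\ (\neg\varphi\wedge\pi_0x=\pi_0y),\]
and let $X$ be the $1$-coskeleton of the quotient. Then $X\cong\cosk H_1$ if $\varphi$, and $X\cong\cosk H_0$ if $\neg\varphi$. For any $2$-horn in $X$, either it lifts to $H$ or $\varphi\vee\neg\varphi$ holds. In the first case we fill it in $H$, and in the second in the appropriate $H_k$. Two lifts to $H$ are equal unless $\varphi\vee\neg\varphi$ holds, so all these prescriptions agree and define a function. Every degenerate triangle lifts to a degenerate triangle, so $X$ is degenerate-preferring.

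Let $h_k\colon\Delta^1\times A\to\cosk H_k$ be the identity on vertices, send the edge parallel to $\varepsilon_k$ to $\varepsilon_k$, and send the other non-degenerate edges to generic ones. The pair
\[\bigl(h_0.(\sigma_0\times A),\ h_1.(\sigma_1\times A)\bigr)\]
takes the excluded value only on the edge $\omega\colon(1,a)\to(2,a')$ of $\Delta^2\times A$. That edge is not in $\Lambda^2_0\times A$, so the pair defines a horn $\Lambda^2_0\to X^A$.

If $\varphi$ holds, then $h_1.(\sigma_1\times A)$ is a degenerate filler of this horn. If $\neg\varphi$ holds, then $h_0.(\sigma_0\times A)$ is one. Let the edge $(e_0,e_1)$ of $H$ represent the value at $\omega$ of the filler selected by a degenerate-preferring structure on $X^A$. Then $\varphi$ implies $e_1=\varepsilon_1$, and $\neg\varphi$ implies $e_0=\varepsilon_0$. The graphs $H_k$ have decidable equality and $(e_0,e_1)\ne(\varepsilon_0,\varepsilon_1)$. So either $e_1\ne\varepsilon_1$, giving $\neg\varphi$, or $e_0\ne\varepsilon_0$, giving $\neg\neg\varphi$.
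\end{proof}

\section{Conclusion}

We have shown that effective Kan fibrations satisfy the conditions of \cite{WB}, and so give a constructive simplicial model of $\Sigma$-, $\Pi$- and $\mathrm{Id}$-types. Section~\ref{sec:lem} shows that this example needs the passage from pointed endofunctors to monads made there. The fibrations are not constructively closed under retracts, and the two neighbouring notions that are closed under retracts lose their pushforwards.

The closest earlier work is \cite{BF}, which proves closure under pushforward using mould squares. It also explains effective Kan fibrations as the uniform Kan fibrations of \cite{GS}, modified to respect concatenation of Moore paths and composition of cofibrations. Axiom (H1) expresses these two requirements with subintervals in place of Moore paths. Transport between arbitrary points of the interval is taken from cartesian cubical type theory \cite{ABCFHL}. The formula in Proposition~\ref{prop:push} is the one familiar from cubical models \cite{CCHM,OP}, and our path objects refine those of Swan \cite{Swan}. What we add is Theorem~\ref{thm:transport}, the double-categorical Frobenius structure with its Beck--Chevalley condition, the path objects with their coalgebra structure, and the results of Section~\ref{sec:lem}.

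A different constructive treatment is due to Gambino and Henry \cite{GH}, who keep ordinary Kan fibrations and restrict to cofibrant objects. They obtain a univalent fibration, which we do not. On the other hand, their dependent products are not the pushforwards of simplicial sets, and they leave strict stability under substitution open.

Besides universes, we leave two questions unanswered. We have not determined the exact strength of the hypothesis of Theorem~\ref{thm:wlem}. We also do not know whether the symmetric effective Kan fibrations of \cite{BG}, which lie between the degenerate-preferring and the effective ones, are constructively closed under pushforward.

\end{document}
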